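\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Pj{{\mathbb P}}
\def\Hh{{\mathcal H}}
\def\Sp{\operatorname{Sp}}
\def\GL{\operatorname{GL}}
\def\Jac{\operatorname{Jac}}
\def\Tr{\operatorname{Tr}}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\def\Res{\operatorname{Res}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title[Pencils of curves and forms of weight 8]
{Pencils of curves and modular forms of weight $8$ for $\Gamma_g(1,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oura, Poor, Salvati Manni and Yuen solved the Ansatz of D'Hoker and Phong
in genus $g\le 5$ by theta series of self-dual lattices of rank~$16$, with
uniqueness on Jacobians for $g\le 4$ and among theta series for $g=5$.
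We give a short proof of their theorem from classical facts. The main step
counts the zeros of a polynomial in one variable attached to a pencil of
curves. The same count gives uniqueness on Jacobians in genus~$5$.
\end{abstract}
\maketitle

\section{Introduction}

The search for a chiral superstring measure leads to a problem about Siegel
modular forms of weight $8$ for the theta group $\Gamma_g(1,2)$.
Write $\Hh_g$ for the Siegel space of genus $g$, $\Jac_g\subseteq\Hh_g$ for
the locus of period matrices of smooth curves, and $\tau_1\oplus\tau_2$ for
a block diagonal matrix. The Ansatz of D'Hoker and Phong \cite{DHP2}, as
formulated in \cite{OPSY}, asks for forms
$\Xi^{(g)}[0]\in[\Gamma_g(1,2),8]$ that begin with the cusp form
$\Xi^{(1)}[0]=\xi:=\eta^{12}\theta_0^4$, that split,
\begin{equation}\label{P1}
\Xi^{(g)}[0](\tau_1\oplus\tau_2)=\Xi^{(g-k)}[0](\tau_1)\,\Xi^{(k)}[0](\tau_2)
\end{equation}
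for $\tau_1\in\Jac_{g-k}$ and $\tau_2\in\Jac_k$, and whose trace satisfies
\begin{equation}\label{P2}
\Tr\,\Xi^{(g)}[0]=\sum_{m\text{ even}}\Xi^{(g)}[m]=0\quad\text{on }\Jac_g.
\end{equation}
Uniqueness in genus $g$ is the further property that
\begin{equation}\label{P3}
\text{any two solutions through genus $g$ agree on $\Jac_g$.}
\end{equation}

Solutions were found in \cite{DHP1} for $g=2$, in \cite{CDG1} for $g=3$,
and in \cite{Gr} and \cite{CDG2} for $g=4$; for uniqueness in genus~$3$ see
\cite{DG}. Our purpose is a simple proof of the following theorem of Oura,
Poor, Salvati Manni and Yuen. Put
$J^{(g)}=\vartheta^{(g)}_{E_8\oplus E_8}-\vartheta^{(g)}_{D_{16}^+}$.

\begin{thm}[\cite{OPSY}]\label{main}
Let $\vartheta^{(g)}=(\vartheta_0^{(g)},\dots,\vartheta_5^{(g)})$ list the
theta series of the six odd self-dual lattices of rank $16$, in the order of
Table~1. Put $\Xi^0=(1,\dots,1)$ and $\Xi^j=(0,2^j,4^j,8^j,16^j,32^j)$ for
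$1\le j\le5$. Let $\Xi_0,\dots,\Xi_5$ be the dual basis of $\C^6$, and put
$\Theta_j^{(g)}=\Xi_j\cdot\vartheta^{(g)}$. Then, in every genus,
\begin{equation}\label{WE}
\vartheta^{(g)}=\sum_{j=0}^5\Xi^j\,\Theta_j^{(g)} .
\end{equation}
For $1\le g\le 5$ define
$$
\Xi^{(g)}[0]=\Theta_g^{(g)}+\kappa J^{(g)}\in[\Gamma_g(1,2),8],
\qquad \kappa=\frac{17}{2^{15}\cdot7\cdot11}.
$$
\begin{enumerate}
\item[(a)] $\Xi^{(1)}[0]=\xi$, and properties \eqref{P1} and \eqref{P2} hold
for $g\le5$.
\item[(b)] $\Xi^{(g)}[0]$ is a cusp form for $g\le4$. The form $\Xi^{(5)}[0]$
is a cusp form on the Jacobian locus, but is not a cusp form.
\item[(c)] Property \eqref{P3} holds for $g\le4$.
\item[(d)] No other linear combination of theta series in $[\Gamma_5(1,2),8]$
has properties \eqref{P1} and \eqref{P2}.
\end{enumerate}
\end{thm}

One number in this statement has been corrected. The arXiv text of
\cite{OPSY} has $\kappa=-\frac{17}{33}c_0$, where $c_0$ is defined by a
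quotient of determinants and is evaluated as
$89\cdot227/(2^{19}\cdot3\cdot5\cdot7^2)$. Its value is in fact
$-3/(2^{15}\cdot7)$. This gives our $\kappa$, which is also the constant
obtained by Matone and Volpato \cite{MV} ($-2^{-20}B_5$ in their notation).
By (d), no other constant works.

The proof in \cite{OPSY} rests on the minimal slopes of cusp forms in genus
$g\le4$ and on the forms that attain them. It reaches these through the norm
map and an induction on the dyadic trace, and then classifies the linear
relations among the theta series. It also quotes Igusa's identification of
$J^{(4)}$ with the Schottky form \cite{Ig}, the computation
$[\Gamma_5,8]_0=0$ of \cite{PY}, and the theorem of Grushevsky and Salvati
Manni \cite{GSM} that $J^{(5)}$ is not identically zero on $\Jac_5$.

We assume none of these results. A form that vanishes on
$\Hh_1\times\Hh_{g-1}$ yields, along a pencil of curves of genus $g$,
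polynomials of degree at most $8gr$ with a zero of order $r$ at every
singular member. For $g\le4$ there are more than $8g$ singular members, so
the form vanishes on $\Jac_g$. This gives uniqueness directly, and it gives
the splitting by Lagrange interpolation. The trace is found by averaging over
translations. The theorem of \cite{GSM} enters Theorem~\ref{main} only in
the last line of the proof of~(d); the Appendix proves it by a congruence
modulo~$25$.

Several ideas here are borrowed. The reduction to two cusps, the use of the
kernel of restriction to $\Hh_1\times\Hh_{g-1}$, and the multiplication of
the vectors $\Xi^j$ come from \cite{OPSY}. Our pencils are the familiar test
curves for the slope of the moduli space of curves, and Lemma~\ref{pencil} is
a direct form of the resulting bounds, cf.~\cite{HM}. The computation of the
trace by even neighbors is due to Matone and Volpato
\cite[Table~1 and Appendix~B]{MV}, and Salvati Manni \cite{SM} has the
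formula in every rank. We include proofs of all of these.

In genus $5$ the pencil has exactly $8g$ singular members. This settles a
case left open in \cite{OPSY}, which is not needed for Theorem~\ref{main}.

\begin{thm}\label{five}
Property \eqref{P3} holds for $g=5$.
\end{thm}

\section{Notation and known results}

{\bf Modular forms} (see \cite{Fr}). We write $e(x)=\exp(2\pi ix)$, $X'$ for
the transpose of $X$, and $S_0$ for the diagonal of $S$. The slash operator
always has weight $8$. The group $\Gamma_g=\Sp(g,\Z)$ acts on the right on
characteristics $m=[a,b]\in\F_2^g\times\F_2^g$. It is transitive on the
$2^{g-1}(2^g+1)$ even ones, those with $a'b=0$, and $\Gamma_g(1,2)$ is the
stabilizer of $[0,0]$. The subgroup $\Gamma_1\times\Gamma_{g-1}$ acts
blockwise. The translation $t(S):\tau\mapsto\tau+S$, for $S$ integral and
symmetric, and the inversion $\tau\mapsto-\tau^{-1}$ act by
$$
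[a,b]\mapsto[a,\,b+Sa+S_0]\qquad\text{and}\qquad[a,b]\mapsto[b,a].
$$
For $f$ in the space $[\Gamma_g(1,2),8]$ of modular forms of weight $8$, put
$f[m]=f|\gamma$, where $m=[0,0]\cdot\gamma$. Thus
$f[m]|\gamma=f[m\cdot\gamma]$ for all $\gamma\in\Gamma_g$, and
$\Tr f=\sum_m f[m]$. Each $f[m]$ has level two, so it has an expansion
\begin{equation}\label{FJ}
f[m]\begin{pmatrix}\tau_{11}&z'\\ z&\sigma\end{pmatrix}
=\sum_{n\ge0}\phi_n(\sigma,z)\,q^{n/2},\qquad q^{1/2}=e(\tau_{11}/2).
\end{equation}
The coefficient $\phi_0$ is independent of $z$ and is denoted by
$\Phi(f[m])$. We write $f[m]=O(q)$ when $\phi_0=\phi_1=0$. The form $f$ is a
{\it cusp form\/} if every $\Phi(f[m])$ is zero, and a {\it cusp form on the
Jacobian locus\/} if every $\Phi(f[m])$ vanishes on $\Jac_{g-1}$.
\smallskip

{\bf Lattices.} Table~1 lists the self-dual lattices $\Lambda_i$ of rank $16$
\cite[Chapter~16]{CS} and the number $n_i$ of their vectors of norm one. The
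last two are even and the others are odd.
\medskip

\centerline{{\bf Table 1.} The lattices.}
$$
\begin{array}{c|l|c||c|l|c}
i&\Lambda_i&n_i&i&\Lambda_i&n_i\\ \hline
0&(D_8\oplus D_8)^+&0&4&\Z^8\oplus E_8&16\\
1&\Z\oplus A_{15}^+&2&5&\Z^{16}&32\\
2&\Z^2\oplus(E_7\oplus E_7)^+&4&6&E_8\oplus E_8&0\\
3&\Z^4\oplus D_{12}^+&8&7&D_{16}^+&0
\end{array}
$$
For $L=\Lambda_i$, the theta series
$\vartheta^{(g)}_i=\vartheta_L^{(g)}=\sum_{X\in L^g}e(\frac12\tr(X'X\tau))$
lies in $[\Gamma_g(1,2),8]$, and in $[\Gamma_g,8]$ if $L$ is even. Clearly
$\vartheta_i(\tau_1\oplus\tau_2)=\vartheta_i(\tau_1)\vartheta_i(\tau_2)$.
We have $J^{(4)}\ne0$, as Witt observed \cite{W}: the quadruples of roots
with all mutual inner products $1$ number $480\cdot56\cdot27\cdot16$ in
$\Lambda_6$ and $480\cdot56\cdot26\cdot24$ in $\Lambda_7$.
\smallskip

{\bf Curves.} The locus $\Jac_g$ is $\Gamma_g$-stable. It is all of $\Hh_1$
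for $g=1$ and is dense in $\Hh_g$ for $g\le3$. We use two standard facts
about families.

(A) Let $C$ be a very ample curve of genus $g$ on a smooth projective surface
$X$. A general pencil $\{C_s\}$ in $|C|$ is a Lefschetz pencil: each singular
member $C_{s_0}$ has one singular point, a node, at which the family has the
local equation $xy=s-s_0$ \cite[Chapter~2]{V}. Computing the topological
Euler characteristic of $X$ blown up at the base points gives the number of
singular members,
$$
d=\chi(X)+C^2+4g-4 .
$$

(B) Let $\omega_1(s),\dots,\omega_g(s)$ be a basis of sections of the
dualizing sheaf of $C_s$, holomorphic in $s$. For a symplectic homology basis
$\alpha_i,\beta_i$ of a smooth member, put
$\Omega(s)=(\int_{\alpha_i}\omega_j)$ and
$\tau(s)=(\int_{\beta_i}\omega_j)\,\Omega(s)^{-1}$. Suppose that the nodal
curve $C_{s_0}$ is irreducible, and take its vanishing cycle as $\alpha_1$.
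Then $\Omega(s)$ is holomorphic and invertible at $s_0$. In the notation of
\eqref{FJ}, the functions $q(s),z(s),\sigma(s)$ are holomorphic at $s_0$,
$q(s)$ has a simple zero there, and $\sigma(s_0)$ is a period matrix of the
normalization of $C_{s_0}$ \cite[Chapter~III]{Fay}.

\section{The Theta Group}

For $f\in[\Gamma_g(1,2),8]$ put $f^*=f[e_1,0]$, where $e_1=(1,0,\dots,0)'$.
Then $f^*=f|M$ for some $M\in\Gamma_1\times\{1\}$. The translation
$\tau_{11}\mapsto\tau_{11}+1$ fixes $[e_1,0]$, so {\it only integral powers
of $q$ occur in $f^*$.}

\begin{prop}\label{cusps}
The translations permute transitively the even characteristics $[a,b]$ with
given $a$. If $f$ and $f^*$ are $O(q)$, then so is every $f[m]$. Every
$\Phi(f[m])$ is a $\Gamma_{g-1}$-transform of $\Phi(f)$ or of $\Phi(f^*)$.
\end{prop}
{\it Proof.}
If $a'b=0$ in $\F_2$, then $[a,0]\cdot t(bb')=[a,b]$. Moreover, $[a,0]$ is
obtained from $[0,0]$ or $[e_1,0]$ by an element of
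$\{1\}\times\Gamma_{g-1}$. Both kinds of substitution multiply $q^{1/2}$ by a
nowhere vanishing function of $(\sigma,z)$, move $(\sigma,z)$ independently
of $q$, and act on $\sigma$ through $\Gamma_{g-1}$. \qed

\begin{lm}\label{order}
Let $g\ge2$. If $f\in[\Gamma_g(1,2),8]$ vanishes on $\Hh_1\times\Hh_{g-1}$,
then $f[m]=O(q)$ for every even $m$.
\end{lm}
{\it Proof.}
Both $f$ and $f^*$ vanish for $z=0$, so $\Phi(f)=\Phi(f^*)=0$. Hence
$f^*=O(q)$. By Proposition~\ref{cusps}, it remains to show that the
coefficient $\phi_1$ of $f$ is zero. Write
$f=\sum_TA(T)\,e(\frac12\tr(T\tau))$, where $T$ is integral and semidefinite
and $A(T)$ depends only on the $\GL_g(\Z)$-class of $T$. An index with
$T_{11}=1$ has the form
$\left(\begin{smallmatrix}1&n'\\ n&T_2+nn'\end{smallmatrix}\right)$ with
$n\in\Z^{g-1}$, and is equivalent to $1\oplus T_2$. Summing over $n$ gives
\begin{equation}\label{phi1}
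\phi_1(\sigma,z)=h(\sigma)\,\theta(\sigma,z),\qquad
h(\sigma)=\sum_{T_2}A(1\oplus T_2)\,e(\tfrac12\tr(T_2\sigma)),
\end{equation}
where $\theta(\sigma,z)=\sum_ne(\frac12n'\sigma n+n'z)$. Since
$\phi_1(\sigma,0)=0$ and $\theta(\sigma,0)$ is not identically zero, $h=0$.
\qed

\section{Lemmata}

\begin{lm}\label{pencil}
Let $1\le g\le4$ and $f\in[\Gamma_g(1,2),8]$. If $f[m]=O(q)$ for every even
$m$, then $f$ vanishes on $\Jac_g$.
\end{lm}
{\it Proof.}
A general curve $C$ of genus $g$ has the model shown in Table~2, and so
belongs to a Lefschetz pencil $C_s:F+sG=0$ on $X$ with $C_\infty$ smooth.
The number $d$ of singular members is given by (A). In every row $d>8g$.
\medskip

\centerline{{\bf Table 2.} The pencils.}
$$
\begin{array}{c|c|c|c|c}
g&X&C&d&8g\\ \hline
1&\Pj^2&\text{cubic}&3+9+0=12&8\\
2&\Pj^1\times\Pj^1&\text{bidegree }(2,3)&4+12+4=20&16\\
3&\Pj^2&\text{quartic}&3+16+8=27&24\\
4&\Pj^1\times\Pj^1&\text{bidegree }(3,3)&4+18+12=34&32
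\end{array}
$$

Fix a basis $h_1,\dots,h_g$ of $H^0(X,K_X+C)$. Since $X$ is rational,
adjunction shows that the residues
$$
\omega_j(s)=\Res\frac{h_j}{F+sG}
$$
are a basis of sections of the dualizing sheaf of $C_s$ for every $s\in\C$,
and that the $s\,\omega_j(s)$ are such a basis near $s=\infty$. The singular
members are irreducible: by the residue theorem a separating node would be a
common zero of these sections, whereas $K_X+C$ has no base points.
For smooth $C_s$, define as in (B)
$$
u_m(s)=f[m](\tau(s))\,\det\Omega(s)^{-8}.
$$
A change of homology basis by $\gamma\in\Gamma_g$ replaces $\tau$ by
$\gamma\tau$ and multiplies $\det\Omega$ by the factor of automorphy. So it
replaces $u_m$ by $u_{m\cdot\gamma}$. For each $r\ge1$, the power sum
$$
N_r(s)=\sum_{m\text{ even}}u_m(s)^r
$$
is therefore single valued and holomorphic away from the $d$ singular values
of $s$. At a singular value $s_0$, the hypothesis and (B) give
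$u_m=O(s-s_0)$. At infinity $s\,\Omega(s)$ has an invertible limit, so
$u_m=O(s^{8g})$. Thus $N_r$ is a polynomial of degree at most $8gr$ with at
least $dr$ zeros, and $N_r=0$. As all power sums vanish, every $u_m$
vanishes. Hence $f$ is zero on a dense subset of $\Jac_g$. \qed
\smallskip

Lemmas \ref{order} and \ref{pencil}, and the density of $\Jac_{g-1}$ in
$\Hh_{g-1}$, give:

\begin{cor}\label{kernel}
Let $2\le g\le4$. A form in $[\Gamma_g(1,2),8]$ that vanishes on
$\Hh_1\times\Jac_{g-1}$ vanishes on $\Jac_g$.
\end{cor}

We turn to the trace. Let $L$ be an odd self-dual lattice of rank $16$, with
even sublattice $L_0$. Let $w\in L$ be characteristic, that is,
$w\cdot x\equiv x\cdot x\bmod2$ for all $x\in L$. Then $w/2\notin L$.
Characteristic vectors have norm congruent to the rank modulo $8$, so all
vectors of $L+w/2$ have even norm. Two of them, $x$ and $y$, thus have
$2x\cdot y\equiv(x-y)\cdot(x-y)\bmod 2$, and $x\cdot y$ is an integer exactly
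when $x-y\in L_0$. They all have integral inner products with $L_0$. By
adjoining to $L_0$ either of its two cosets in $L+w/2$, we obtain two even
self-dual lattices $L_1$ and $L_2$, the {\it even neighbors\/} of $L$.
A tuple of vectors of $L\cup(L+w/2)$ has an even integral Gram matrix exactly
when it lies in $L_1$ or in $L_2$.

\begin{lm}[cf.~\cite{MV}, \cite{SM}]\label{trace}
In every genus $g\ge1$ we have $\Phi(\vartheta_L^*)=0$ and
$\Tr\vartheta_L=2^{g-1}(\vartheta_{L_1}+\vartheta_{L_2})$. Explicitly, for
$0\le i\le5$,
$$
\Tr\vartheta^{(g)}_i=2^g\vartheta^{(g)}_7+2^{g-1}\epsilon_iJ^{(g)},
\qquad \epsilon=(1,0,2,0,2,0).
$$
\end{lm}
{\it Proof.}
The form $\vartheta_L[0,a](\tau)=\vartheta_L(\tau+\diag(a))$ is the theta
series twisted by the character $e(\frac12\sum_ja_j\,w\cdot x_j)$ of
$X=(x_1,\dots,x_g)\in L^g$. Applying the inversion and Poisson summation, we
get
$$
\vartheta_L[a,0](\tau)=\sum_{x_j\in L+a_jw/2}e(\tfrac12\tr(X'X\tau)).
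$$
For $a=e_1$ no term has $x_1=0$, so $\Phi(\vartheta_L^*)=0$.

By Proposition~\ref{cusps}, the average of the $\vartheta_L[a,b]$ with given
$a$ is the average of the translates of $\vartheta_L[a,0]$. This is the
subseries in which $X'X$ is even and integral, that is, in which $X$ lies in
$L_1^g\cup L_2^g$. For $a=0$ there are $2^g$ values of $b$, and each such $X$
lies in both $L_1^g$ and $L_2^g$. For $a\ne0$ there are $2^{g-1}$ values of
$b$, and each such $X$ lies in just one of them. Summing over $a$ gives the
trace formula.

It remains to see that $\epsilon_i$ counts the neighbors of $\Lambda_i$ of
type $E_8\oplus E_8$. Both neighbors contain all roots of $\Lambda_i$. For
$i=1,3,5$ these include $A_{15}$, $D_{12}$, $D_{16}$ respectively, none of
which fits in $E_8\oplus E_8$. For $i=2,4$ they include $E_7$, which does not
fit in $D_{16}$. Finally, $\Lambda_0$ is generated over $D_8\oplus D_8$ by
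$(u,v)$ and $(v,u)$, where $u=(\frac12,\dots,\frac12)$ and $v=(0,\dots,0,1)$,
and we may take $w=(2v,2v)$. One neighbor contains the root $(v,v)$, which
connects the two copies of $D_8$, and so is $D_{16}^+$. The other contains
$(u-v,0)$ and $(0,u-v)$, and so is $E_8\oplus E_8$. \qed

\section{Linear Relations among Theta series}

Equation \eqref{WE} is the expansion of a vector in the Vandermonde basis
$\Xi^j=(n_0^j,\dots,n_5^j)$. It says that the polynomial
$$
P_\tau(x)=\sum_{j=0}^5\Theta_j^{(g)}(\tau)\,x^j\qquad(\tau\in\Hh_g)
$$
takes the value $\vartheta^{(g)}_i(\tau)$ at $x=n_i$ for $0\le i\le5$.
A polynomial of degree at most five is determined by six values, so
\begin{equation}\label{mult}
P_{\tau_1\oplus\tau_2}=P_{\tau_1}P_{\tau_2}\qquad
\text{whenever }\deg P_{\tau_1}+\deg P_{\tau_2}\le5 .
\end{equation}
Likewise, $J(\tau_1\oplus\tau_2)=0$ whenever $J(\tau_1)=J(\tau_2)=0$.

\begin{prop}\label{degree}
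We have $\vartheta_i^{(1)}=\vartheta_0^{(1)}+n_i\,\xi$ for $0\le i\le5$. For
$1\le g\le4$ and $\tau\in\Jac_g$, we have $\deg P_\tau\le g$ and
$J^{(g)}(\tau)=0$.
\end{prop}
{\it Proof.}
Let $f$ be $\vartheta_i^{(1)}-\vartheta_0^{(1)}-n_i\xi$ or $J^{(1)}$. Since
$\xi=q^{1/2}+O(q)$, we have $f=O(q)$. Also $f^*=O(q)$: in the first case by
Lemma~\ref{trace} and because $\xi$ is a cusp form, in the second because
$f^*=f$. So $f=0$ by Proposition~\ref{cusps} and Lemma~\ref{pencil}. This
settles $g=1$.

For $2\le g\le4$, induction and \eqref{mult} show that $J^{(g)}$ and the
$\Theta_j^{(g)}$ with $j>g$ vanish on $\Hh_1\times\Jac_{g-1}$. By
Corollary~\ref{kernel} they vanish on $\Jac_g$. \qed
\medskip

{\it Proof of Theorem~\ref{main}.}
(a) Proposition~\ref{degree} gives $\Xi^{(1)}[0]=\xi$. Let $0<k<g\le5$,
$\tau_1\in\Jac_{g-k}$ and $\tau_2\in\Jac_k$. By the same Proposition,
$\deg P_{\tau_1}\le g-k$ and $\deg P_{\tau_2}\le k$, and $J$ vanishes at
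$\tau_1$, $\tau_2$ and $\tau_1\oplus\tau_2$. Comparing coefficients of $x^g$
in \eqref{mult} gives property \eqref{P1}.

Since $\Xi_g\cdot\Xi^0=0$, Lemma~\ref{trace} gives
$$
\Tr\,\Xi^{(g)}[0]=2^{g-1}\bigl(\Xi_g\cdot\epsilon+(2^g+1)\kappa\bigr)J^{(g)} .
$$
For $g\le4$ this vanishes on $\Jac_g$ because $J^{(g)}$ does. For $g=5$,
Lagrange's formula $(\Xi_5)_i=\prod_{l\ne i}(n_i-n_l)^{-1}$, with
$0\le l\le 5$, gives
$$
\Xi_5\cdot\epsilon=-\frac1{2^{15}}-\frac2{2^9\cdot21}-\frac2{2^{14}\cdot21}
=-\frac{51}{2^{15}\cdot7}=-33\kappa ,
$$
and the trace is zero on all of $\Hh_5$.
\smallskip

(b) Let $f=\Xi^{(g)}[0]$ with $2\le g\le5$. By \eqref{P1}, the restrictions
of $f$ and $f^*$ to $\Hh_1\times\Jac_{g-1}$ are
$\xi\otimes\Xi^{(g-1)}[0]$ and $\xi^*\otimes\Xi^{(g-1)}[0]$. As $\xi$ is a
cusp form, $\Phi(f)$ and $\Phi(f^*)$ vanish on $\Jac_{g-1}$. By
Proposition~\ref{cusps} so does every $\Phi(f[m])$. For $g\le4$ this locus
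is dense, and $f$ is a cusp form. For $g=5$, Lemma~\ref{trace} gives
$\Phi(f^*)=\kappa J^{(4)}\ne0$.
\smallskip

(c) Two solutions agree in genus one. If they agree on $\Jac_{g-1}$, then by
\eqref{P1} their difference in genus $g$ vanishes on
$\Hh_1\times\Jac_{g-1}$, and Corollary~\ref{kernel} applies.
\smallskip

(d) Let $f=\sum_{i=0}^7r_i\vartheta_i^{(5)}$ be the difference of two
solutions. By \eqref{P1} and (c) it vanishes on $\Jac_2\times\Jac_3$, hence
on $\Hh_2\times\Hh_3$, hence on the diagonal matrices. That is,
$$
\sum_{i=0}^5r_i\,\bigl(\vartheta_0^{(1)}+n_i\xi\bigr)^{\otimes5}
+(r_6+r_7)\bigl(\vartheta_6^{(1)}\bigr)^{\otimes5}=0 .
$$
The nonzero forms $\xi,\vartheta_0^{(1)},\vartheta_6^{(1)}$ are linearly
independent, since their values at the two cusps are $(0,0),(1,0),(1,1)$.
So $r_6+r_7=0$ and $\sum_{i\le5}r_in_i^j=0$ for $0\le j\le5$. Thus
$r_0=\dots=r_5=0$ and $f=r_6J^{(5)}$. By \eqref{P2}, $\Tr f=528\,r_6J^{(5)}$
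vanishes on $\Jac_5$, and Proposition~\ref{nonzero} of the Appendix gives
$r_6=0$. \qed

\section{Uniqueness in genus 5}

{\it Proof of Theorem~\ref{five}.}
Recall that $\Jac_g$ is the holomorphic image of Teichm\"uller space, a
connected manifold. Let $f\in[\Gamma_5(1,2),8]$ be the difference of two
solutions. By (c), it vanishes on $\Hh_1\times\Jac_4$. The theta-constant
$\theta(\sigma,0)$ is nonzero at diagonal matrices, which are limits of
period matrices, so it is nonzero on a dense subset of $\Jac_4$. Hence $h=0$
on $\Jac_4$ in \eqref{phi1}, and the proofs of Lemma~\ref{order} and
Proposition~\ref{cusps} show that the coefficients $\phi_0,\phi_1$ of every
$f[m]$ vanish for $\sigma\in\Jac_4$.

A general curve of genus $5$ is the intersection of three quadrics in
$\Pj^4$. Fix two of them, which cut out a quartic del Pezzo surface $X$, and
move the third in a general pencil. Here $K_X+C$ is the hyperplane class and
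$d=8+16+16=40=8g$. We follow the proof of Lemma~\ref{pencil}. At a singular
value we still have $u_m=O(s-s_0)$, because $\sigma(s)$ and $z(s)$ are
holomorphic and $\sigma(s_0)\in\Jac_4$. Let $D(s)$ be the monic polynomial of
degree $40$ whose roots are the singular values. Then every $N_r/D^r$ is
constant, so every $u_m/D$ is locally constant.

The same holds with $J^{(5)}$ in place of $f$. The quotient $f/J^{(5)}$,
which is meromorphic on Teichm\"uller space by Proposition~\ref{nonzero},
therefore has zero derivative when any one of the three quadrics moves in a
general direction. Such directions span the tangent space to the triples of
quadrics, and these triples dominate the moduli space. So $f=cJ^{(5)}$ on
$\Jac_5$ for a constant $c$. Then $\Tr f=528\,cJ^{(5)}$ on $\Jac_5$, and
\eqref{P2} forces $c=0$. \qed

\section{Appendix: The Schottky form on Jacobians of genus 5}

The next result is due to Grushevsky and Salvati Manni \cite{GSM}; see
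\cite{CSB} for a generalization. Gaberdiel and Volpato \cite{GV} derived it
in conformal field theory from an expansion at a rational nodal curve. We
expand at such a curve too, using Ichikawa's method \cite{Ic} of substituting
Schottky's periods into a Fourier series. The new point is a symmetry of
order $5$ in characteristic $5$, which leaves only two Fourier coefficients
to be examined.

\begin{prop}\label{nonzero}
The form $J^{(5)}$ is not identically zero on $\Jac_5$.
\end{prop}

We recall Schottky's formula \cite{Sch}, \cite{Ic}. Given distinct complex
numbers $x_1,y_1,\dots,x_5,y_5$, define M\"obius maps $\gamma_i$ by
$\frac{\gamma_iz-x_i}{\gamma_iz-y_i}=k_i\frac{z-x_i}{z-y_i}$. For small
$k_i\ne0$ they generate a free group $G$ that uniformizes a curve of
genus~$5$, and this curve has a period matrix $\tau$ with
$$
e(\tau_{ij})=k_i^{\delta_{ij}}
\prod_{\gamma\in\langle\gamma_i\rangle\backslash G/\langle\gamma_j\rangle}
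\frac{(x_i-\gamma x_j)(y_i-\gamma y_j)}{(x_i-\gamma y_j)(y_i-\gamma x_j)} .
$$
The factor $\gamma=1$ is omitted if $i=j$; for $i\ne j$ we call it $r_{ij}$.
The products converge uniformly near $k=0$.

Let $R$ be the polynomial ring over $\Z$ in the ten variables $x_i,y_i$, with
their differences inverted. Suppose that $\gamma$ is the shortest word in its
double coset and has length $\ell\ge1$. By induction on the length,
$\gamma x_j$ and $\gamma y_j$ lie in $R[[k]]=R[[k_1,\dots,k_5]]$, agree modulo
$(k)^\ell$, and reduce at $k=0$ to the attracting fixed point of the first
letter of $\gamma$. So the factor of $\gamma$ lies in $1+(k)^\ell$. For an
even integral semidefinite matrix $T$ it follows that, in $R[[k]]$,
\begin{equation}\label{lead}
e(\tfrac12\tr(T\tau))\in
\prod_ik_i^{T_{ii}/2}\prod_{i<j}r_{ij}^{T_{ij}}\cdot\bigl(1+(k)\bigr).
\end{equation}

{\it Proof of Proposition~\ref{nonzero}.}
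Write $J^{(5)}=\sum_TA(T)\,e(\frac12\tr(T\tau))$, and let $B(T)\in R$ be the
coefficient of $k_1\cdots k_5$ in \eqref{lead}. It is zero unless all
$T_{ii}\le2$. For these finitely many $T$ we have $5\mid A(T)$, because
$A(0)=0$ and the automorphism group of each even lattice is transitive on its
$480$ roots. Suppose that $J^{(5)}$ vanishes on $\Jac_5$. Its Fourier series
converges uniformly near $k=0$, so
\begin{equation}\label{relation}
\sum_T\frac{A(T)}5\,B(T)=0\quad\text{in }R.
\end{equation}

Map $R$ to $\F_5(y)$ by $x_j\mapsto j$ and $y_j\mapsto j+y$. A cyclic shift
of the indices now translates all ten points by $1$, and Schottky's formula
is invariant under translation. So the image of $B(T)$ is unchanged by a
cyclic shift of the indices of $T$, and so is $A(T)$. Orbits of length five
contribute zero to \eqref{relation}. There remain the circulant matrices
$T_{b,c}$ with first row $(2,b,c,c,b)$, for which $B(T)$ is the leading
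coefficient in \eqref{lead}. The image of $r_{ij}$ is
$(i-j)^2/((i-j)^2-y^2)$. This is $(1-y^2)^{-1}$ if $i-j\equiv\pm1$ and
$(1+y^2)^{-1}$ if $i-j\equiv\pm2$. Hence
$$
\sum_{b,c}\frac{A(T_{b,c})}5\,(1-y^2)^{-5b}(1+y^2)^{-5c}=0
\quad\text{in }\F_5(y).
$$
Semidefiniteness forces $b\le2$, and it forces $c\in\{0,1\}$ when $b=1$. When
$b=2$ the five roots coincide, so $A(T_{2,c})=0$. Multiplying by $(1-y^2)^5$
and setting $y=1$, we obtain
\begin{equation}\label{cong}
2A(T_{1,0})+A(T_{1,1})\equiv0\pmod{25}.
\end{equation}

Now $T_{1,0}$ and $T_{1,1}$ are Gram matrices of the root lattices $D_5$ and
$A_5$. An embedding of either in $E_8\oplus E_8$ lies in one summand. Its
stabilizer in the Weyl group $W(E_8)$ acts faithfully on a lattice of rank
three, and so has order prime to $5$. Since $25$ divides $|W(E_8)|$, both
representation numbers of $E_8\oplus E_8$ are divisible by $25$.

In $D_{16}^+$ the representations of $T_{1,0}$ are the tuples
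$(v_i+v_{i+1})_{i\bmod5}$, and those of $T_{1,1}$ are the tuples
$(v_0+v_i)_{1\le i\le5}$, where the $v_i$ are mutually orthogonal vectors
among $\pm e_1,\dots,\pm e_{16}$. Their numbers are
$N=32\cdot30\cdot28\cdot26\cdot24$ and $22N$. So the left side of
\eqref{cong} is congruent to $-24N$, which is not divisible by $25$. This is
a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{CDG1} S.~L.~Cacciatori, F.~Dalla Piazza and B.~van Geemen,
{\it Modular forms and three loop superstring amplitudes},
Nuclear Phys. B {\bf 800} (2008), 565--590.

\bibitem{CDG2} S.~L.~Cacciatori, F.~Dalla Piazza and B.~van Geemen,
{\it Genus four superstring measures},
Lett. Math. Phys. {\bf 85} (2008), 185--193.

\bibitem{CSB} G.~Codogni and N.~I.~Shepherd-Barron,
{\it The non-existence of stable Schottky forms},
Compos. Math. {\bf 150} (2014), 679--690.

\bibitem{CS} J.~H.~Conway and N.~J.~A.~Sloane,
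{\it Sphere Packings, Lattices and Groups}, 3rd ed., Springer, 1999.

\bibitem{DG} F.~Dalla Piazza and B.~van Geemen,
{\it Siegel modular forms and finite symplectic groups},
Adv. Theor. Math. Phys. {\bf 13} (2009), 1771--1814.

\bibitem{DHP1} E.~D'Hoker and D.~H.~Phong,
{\it Two-loop superstrings IV: The cosmological constant and modular forms},
Nuclear Phys. B {\bf 639} (2002), 129--181.

\bibitem{DHP2} E.~D'Hoker and D.~H.~Phong,
{\it Asyzygies, modular forms, and the superstring measure I},
Nuclear Phys. B {\bf 710} (2005), 58--82.

\bibitem{Fay} J.~D.~Fay, {\it Theta Functions on Riemann Surfaces},
Lecture Notes in Math. {\bf 352}, Springer, 1973.

\bibitem{Fr} E.~Freitag, {\it Siegelsche Modulfunktionen}, Springer, 1983.

\bibitem{GV} M.~R.~Gaberdiel and R.~Volpato,
{\it Higher genus partition functions of meromorphic conformal field theories},
J. High Energy Phys. (2009), no.~6, 048.

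\bibitem{Gr} S.~Grushevsky,
{\it Superstring scattering amplitudes in higher genus},
Comm. Math. Phys. {\bf 287} (2009), 749--767.

\bibitem{GSM} S.~Grushevsky and R.~Salvati Manni,
{\it The superstring cosmological constant and the Schottky form in genus 5},
Amer. J. Math. {\bf 133} (2011), 1007--1027; arXiv:0809.1391.

\bibitem{HM} J.~Harris and I.~Morrison,
{\it Slopes of effective divisors on the moduli space of stable curves},
Invent. Math. {\bf 99} (1990), 321--355.

\bibitem{Ic} T.~Ichikawa,
{\it The universal periods of curves and the Schottky problem},
Compositio Math. {\bf 85} (1993), 1--8.

\bibitem{Ig} J.~Igusa, {\it Schottky's invariant and quadratic forms},
in: E.~B.~Christoffel, Birkh\"auser, 1981, 352--362.

\bibitem{MV} M.~Matone and R.~Volpato,
{\it Getting superstring amplitudes by degenerating Riemann surfaces},
Nuclear Phys. B {\bf 839} (2010), 21--51; arXiv:1003.3452.

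\bibitem{OPSY} M.~Oura, C.~Poor, R.~Salvati Manni and D.~S.~Yuen,
{\it Modular forms of weight 8 for $\Gamma_g(1,2)$},
Math. Ann. {\bf 346} (2010), 477--498; arXiv:0811.2259.

\bibitem{PY} C.~Poor and D.~S.~Yuen,
{\it Computations of spaces of Siegel modular cusp forms},
J. Math. Soc. Japan {\bf 59} (2007), 185--222.

\bibitem{SM} R.~Salvati Manni,
{\it Theta series with half-integral characteristics}, arXiv:2610.06323.

\bibitem{Sch} F.~Schottky,
{\it \"Uber eine specielle Function, welche bei einer bestimmten linearen
Transformation ihres Arguments unver\"andert bleibt},
J. Reine Angew. Math. {\bf 101} (1887), 227--272.

\bibitem{V} C.~Voisin, {\it Hodge Theory and Complex Algebraic Geometry II},
Cambridge University Press, 2003.

\bibitem{W} E.~Witt,
{\it Eine Identit\"at zwischen Modulformen zweiten Grades},
Abh. Math. Sem. Hansischen Univ. {\bf 14} (1941), 323--337.

\end{thebibliography}
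\end{document}
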